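\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newtheorem{Proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{All finite sets are Ramsey in the $\ell_p$-norm\\ unless $p$ is an even integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\ge1$ be a real number other than an even integer. We prove that for every finite $\M\subset\R^m$ and every $r$, each $r$-coloring of a space of sufficiently large dimension contains a monochromatic $\ell_p$-isometric copy of $\M$. For even $p$ this fails, and we show that all obstructions come from forms of degree $p$ over the rationals. As corollaries, we determine the values of $p$ for which a conjecture of Kirova and Sagdeev on unit arithmetic progressions holds, and we answer two questions of Ivan, Leader, and Walters. We also solve the problem of Kirova and Sagdeev on two-colorings of arbitrary normed spaces.
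\end{abstract}

\section{Introduction}

Let $\R^n_N$ be a normed space and $\M$ a finite metric space with at least two points. The \emph{chromatic number} $\chi(\R^n_N,\M)$ is the least number of colors in a coloring of $\R^n$ without monochromatic isometric copies of $\M$. We write $\R^n_p$ for $\R^n$ with the $\ell_p$-norm, and call a finite set $\M\subset\R^m_p$ \emph{$\ell_p$-Ramsey} if $\chi(\R^n_p,\M)\to\infty$ as $n\to\infty$. The basic question of the area is the following.

\begin{Problem}\label{prob}
Given $1\le p\le\infty$, which finite sets are $\ell_p$-Ramsey?
\end{Problem}

The case $p=2$ was raised by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, who showed that a Ramsey set must lie on a sphere. Frankl and R\"odl~\cite{FR} proved that simplices are Ramsey, and K\v{r}\'i\v{z}~\cite{Kriz} did the same for sets with a solvable transitive group of isometries. Recently, P\'alv\"olgyi~\cite{Pal} presented a spherical set that is not Ramsey, and a preprint by OpenAI~\cite{OAI} characterized the Euclidean Ramsey sets by a tensor condition on their coordinates.

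For $p=\infty$, all finite sets are Ramsey by a theorem of Kupavskii and Sagdeev~\cite{KupSag}. This also holds for $p=1$, simply because a finite subset of $\R^m_1$ is isometric to a set of vertices of a box. Neither norm is strictly convex, so their isometric copies are quite flexible. For the remaining values of $p$, as far as we know, Problem~\ref{prob} was open even for three equally spaced collinear points. Cook, Magyar, and Pramanik~\cite{CMP} found such triples at all large scales in measurable sets of positive upper density in high dimension, but there the scale depends on the set.

Kirova and Sagdeev~\cite{KirSag} studied collinear configurations with two colors. For positive $\lambda_1,\dots,\lambda_k$, the \emph{baton} $\B(\lambda_1,\dots,\lambda_k)$ is the set of $k+1$ points on a line with these consecutive gaps, and $\B_k=\{0,1,\dots,k\}$. Let $k(\R^n_N)$ be the least $k$ with $\chi(\R^n_N,\B_k)=2$. They proved that $k(\R^n_p)$ is always finite and asked whether the same is true for every norm. Since $k(\R^n_2)\le5$ for all $n$ by~\cite{EGMRSS}, they also conjectured that $k(\R^n_p)$ stays bounded as $n\to\infty$ whenever $1<p<\infty$. In particular, long progressions would not be $\ell_p$-Ramsey.

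Our main result shows that the Euclidean behavior is exceptional.

\begin{Theorem}\label{th_main}
Suppose that $1\le p<\infty$ is not an even integer. Then every finite set $\M\subset\R^m$ is $\ell_p$-Ramsey. Moreover, for each $r\in\N$ there is $n\in\N$ such that every $r$-coloring of $\R^n$ contains a monochromatic set
\begin{equation}\label{eq_std}
\{\x+a_1\bv^1+\dots+a_m\bv^m:\ (a_1,\dots,a_m)\in\M\},
\end{equation}
where $\bv^1,\dots,\bv^m$ have disjoint supports and $\ell_p$-norm one. If $p$ is an even integer, then the same holds provided that each coordinate takes at most $p$ values on $\M$.
\end{Theorem}

The last condition is sharp for collinear sets, and the conjecture above is true exactly for even~$p$.

\begin{Corollary}\label{cor1}
Let $1\le p<\infty$. A baton with $k+1$ points is not $\ell_p$-Ramsey if and only if $p$ is an even integer and $k\ge p$. As $n\to\infty$, the value $k(\R^n_p)$ stays bounded if $p$ is an even integer, and tends to infinity otherwise.
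\end{Corollary}

For $p=1$, the content of Theorem~\ref{th_main} is that the copy~\eqref{eq_std} is affine. Ivan, Leader, and Walters~\cite[Questions~5 and~6]{ILW} asked for exactly this in the integer lattice, first for $\M=\{-1,0,1\}$ and then for discrete $\ell_1$-balls. Both answers are positive.

\begin{Corollary}\label{cor2}
For every finite $\M\subset\Z^m$ and $r\in\N$, there are $d,n\in\N$ such that every $r$-coloring of $\Z^n$ contains a monochromatic set~\eqref{eq_std}, where $\x\in\Z^n$ and the vectors $\bv^1,\dots,\bv^m\in\Z^n$ have disjoint supports and $\ell_1$-norm $d$.
\end{Corollary}

Our second theorem describes the obstructions, and so gives a criterion for Problem~\ref{prob} that also covers even $p$. A \emph{$\Q$-form of degree $p$} is a function $P(x)=A(x,\dots,x)$, where $A:\R^p\to\R$ is multilinear over $\Q$. For a vector $\x$, we put $P(\x)=\sum_jP(x_j)$. Copies of a numbered set are always numbered accordingly.

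\begin{Theorem}\label{th_class}
Let $1\le p<\infty$ and $\M=\{\ba^1,\dots,\ba^s\}\subset\R^m_p$, where $s\ge2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\M$ is not $\ell_p$-Ramsey.
\item[(b)] For some $\mu_0>0$, no isometric copy of $\M$ in any $\R^n_p$ can be turned into a copy scaled by a factor $\mu\in[0,\mu_0)$ by permuting the coordinates of each point separately.
\item[(c)] The number $p$ is an even integer, and there are $\varepsilon>0$ and $\Q$-forms $P_1,\dots,P_s$ of degree $p$ with $P_1+\dots+P_s=0$ such that every isometric copy $\x^1,\dots,\x^s$ of $\M$ in any $\R^n_p$ satisfies
\[
\varepsilon\le P_1(\x^1)+\dots+P_s(\x^s)\le1.
\]
\end{enumerate}
\end{Theorem}

Finally, we answer the question of Kirova and Sagdeev on arbitrary norms. They settled it for strictly convex norms and for norms whose unit ball is a polytope, with a bound in terms of the number of facets in the latter case. Our bound depends on the dimension alone.

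\begin{Theorem}\label{th_norm}
Every normed space $\R^n_N$ has a two-coloring in which no baton $\B(\lambda_1,\dots,\lambda_k)$ with $\max_t\lambda_t\le1$ and $\sum_t\lambda_t\ge4n(45n)^n$ has a monochromatic isometric copy. In particular, $k(\R^n_N)\le4n(45n)^n$.
\end{Theorem}

The proof of Theorem~\ref{th_main} follows the scheme introduced for $p=2$ in~\cite{OAI}. One takes two copies of $\M$ at very different scales whose corresponding points are rearrangements of each other. These are made equal in a free group by averaging over permutations and appending small corrections. Ultrafilters and the Hales--Jewett theorem then finish the argument. Lemmas~\ref{lem_ultra}, \ref{lem_sym}, \ref{lem_corr} and Step~2 below are our versions of these steps, and we prove them in full. The new ingredients are Lemma~\ref{lem_twins}, which produces the two copies for an arbitrary set, Lemma~\ref{lem_subst}, which keeps the corrections small even for $p=1$, and the implication (b)$\Rightarrow$(c), where isometric copies need not be affine.

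\vspace{3mm}

Section~\ref{sec_prel} collects the lemmas, and Section~\ref{sec_main} combines them into a proof of Theorem~\ref{th_main}. Theorems~\ref{th_class} and~\ref{th_norm} are proved in Section~\ref{sec_col}, and the corollaries in Section~\ref{sec_cor}. We close with open questions in Section~\ref{sec_concl}.

\section{Preliminaries}\label{sec_prel}

Fix $1\le p<\infty$ and $\M=\{\ba^1,\dots,\ba^s\}\subset\R^m$ with $s\ge2$. We write $\one=(1,\dots,1)\in\R^s$, and $\delta_x$ denotes the unit mass at $x$.

\subsection{Twin copies}

A real matrix $X$ with rows $\x^1,\dots,\x^s$ is a \emph{copy of weight} $w=w(X)\ge0$ if
\[
\|\x^i-\x^j\|_p^p=w\,\|\ba^i-\ba^j\|_p^p\quad\text{for all } i,j.
\]
The weight does not change if we reorder the columns, insert constant columns, or replace a column $\z$ by $\pm\z+c\one$. Concatenating copies adds their weights, and multiplying a copy by $\mu$ multiplies its weight by $|\mu|^p$.

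A \emph{standard column} of \emph{type} $l\le m$ and \emph{cost} $|\alpha|^p$ is a column $(\alpha a^i_l+\beta)_{i=1}^s$. We treat $l,\alpha,\beta$ as part of its data, and take $\alpha=0$ for inserted constant columns. A \emph{standard copy of weight $w$} is a matrix of standard columns in which the columns of each type have total cost $w$. Its rows form a set~\eqref{eq_std} with disjointly supported $\bv^l$ and $\|\bv^l\|_p^p=w$, so it is indeed a copy of weight $w$. All the operations above preserve standard copies.

Two matrices are \emph{twins} if, for each $i$, their $i$-th rows are rearrangements of each other.

\begin{Lemma}\label{lem_twins}
Suppose that $p$ is not an even integer, or that each coordinate takes at most $p$ values on $\M$. Then for every $\varepsilon\in(0,1)$ there are twin standard copies of weights $1$ and $\varepsilon$.
\end{Lemma}

\begin{proof}
It suffices to find, for each $l$, twin matrices of standard columns of type $l$ with total costs $1$ and $\varepsilon$, and then to concatenate over $l$. Let $T$ be the set of values of the $l$-th coordinate on $\M$, let $k=|T|$, and let $E$ be the set of even integers in $[0,k-1]$. By assumption, $p\notin E$.

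We first choose the slopes $\alpha$. Let $\eta>0$. Since $p\notin E$, for each $j\in E$ there is a positive rational $\mu_j$ with $\mu_j^{p-j}\le\eta$. Put $\mu_J=\prod_{j\in J}\mu_j$ and
\[
\sigma=\sum_{J\subseteq E}\Big(\prod_{j\in J}(-\mu_j^{-j})\Big)(\delta_{\mu_J}+\delta_{-\mu_J}).
\]
The moment $\sum_\alpha\sigma(\alpha)\alpha^i$ is zero for odd $i$ and equals $2\prod_{j\in E}(1-\mu_j^{i-j})$ for even $i$. So it vanishes for all $0\le i<k$. Let $c_\pm=\sum_\alpha\sigma^\pm(\alpha)|\alpha|^p$, where $\sigma^\pm$ are the positive and negative parts of $\sigma$. The term $J=\varnothing$ is positive and has $p$-th absolute moment $2$, while the other terms have total $p$-th absolute moment at most $2(1+\eta)^{|E|}-2$. Hence $c_-<\varepsilon c_+$ if $\eta$ is small.

These properties survive a dilation of the support and multiplication of $\sigma$ by a positive integer, so we may assume that $\sigma:\Z\to\Z$. As the first $k$ moments vanish, the Laurent polynomial with coefficients $\sigma(\alpha)$ has a zero of order at least $k$ at $1$. Therefore $\sigma=\tau*(\delta_0-\delta_1)^{*k}$ for a finitely supported $\tau:\Z\to\Z$.

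Next we choose the intercepts $\beta$. Let $\Lambda\cong\Z^d$ be the additive group generated by $T$. On $\Z\times\Lambda$, consider
\[
\nu=(\tau\otimes\delta_0)*\prod_{t\in T}\big(\delta_{(0,0)}-\delta_{(1,-t)}\big),
\]
where the product is a convolution. (Such products are the switching components of discrete tomography.) Then $\sum_\beta\nu(\alpha,\beta)=\sigma(\alpha)$. For a large cube $Q\subset\Lambda$, put $\nu_Q=\nu*(\delta_0\otimes1_Q)$. For each $t\in T$, the push-forward of $\nu_Q$ under the homomorphism $(\alpha,\beta)\mapsto\alpha t+\beta$ is zero, because this holds for one of the factors. Thus the two matrices that contain the column $(\alpha a^i_l+\beta)_i$ with multiplicities $\nu_Q^+(\alpha,\beta)$ and $\nu_Q^-(\alpha,\beta)$, respectively, are twins.

As $Q$ grows, the function $\nu_Q(\alpha,\cdot)=\sum_\beta\nu(\alpha,\beta)1_{Q+\beta}$ differs from $\sigma(\alpha)1_Q$ by $o(|Q|)$ in the $\ell_1$-norm, and only a fixed finite set of slopes occurs. So the costs of our matrices are $w_\pm=(c_\pm+o(1))|Q|$, and $w_-<\varepsilon w_+$ for large $Q$. Append to both matrices one column of type $l$ and cost $(\varepsilon w_+-w_-)/(1-\varepsilon)$. The ratio of the costs becomes exactly $\varepsilon$, and it remains to rescale.
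\end{proof}

\subsection{Expressions in a free group}

Let $F$ be the free group on the symbols $[x]$, $x\in\R\setminus\{0\}$, and put $[0]=1$. An \emph{expression} is a formal product
\[
U=g_0[\z^1]g_1\cdots[\z^q]g_q,\qquad g_t\in F,\quad \z^t\in\R^s.
\]
Its \emph{matrix} has columns $\z^1,\dots,\z^q$, and its \emph{values} are $U_i=g_0[z^1_i]g_1\cdots[z^q_i]g_q\in F$ for $i\le s$. We multiply expressions by concatenation. The next lemma explains why the factors $g_t$ come for free.

\begin{Lemma}\label{lem_ultra}
For every $r$-coloring of $S=\bigsqcup_{n\ge0}\R^n$, there is an $r$-coloring of $F$ with the following property. If all values of an expression have the same color, then one can insert constant columns into its matrix so that all rows have the same color.
\end{Lemma}

\begin{proof}
View $S$ as the monoid of words in the alphabet $\R$. We use two standard facts~\cite[Chapters~2 and~4]{HS}. The set $\beta S\supset S$ of ultrafilters on $S$ is a semigroup under the rule
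\[
A\in uv\iff\{\x:\{\y:\x\y\in A\}\in v\}\in u,
\]
and it contains an idempotent $e$ such that $e(\beta S)e$ is a group with identity $e$. Define a homomorphism $\varphi$ from $F$ to this group by $\varphi([x])=(exe)(e0e)^{-1}$, where $x$ and $0$ are one-letter words. This formula holds for $x=0$ as well. Give $g\in F$ the color of the unique color class that belongs to $\varphi(g)$.

Suppose that a color class $A$ belongs to all $\varphi(U_i)$. We have $\varphi(U_i)=u_0z^1_iu_1\cdots z^q_iu_q$, where the ultrafilters $u_t$ do not depend on $i$. For $\x\in S$ and $u,v\in\beta S$, the relation $A\in\x uv$ means that $\{\y:A\in\x\y v\}\in u$. Any $s$ members of an ultrafilter intersect. So, going from left to right, we can replace each $u_t$ by a word $\y^t$, the same for all $i$, while keeping $A$ in all $s$ products. In the end, $\y^0z^1_i\y^1\cdots z^q_i\y^q\in A$ for all $i$.
\end{proof}

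Write $(g,h)=ghg^{-1}h^{-1}$. A \emph{$c$-fold commutator} with \emph{entries} $g_1,\dots,g_c\in F$ is the element $(g_c,(g_{c-1},\dots,(g_2,g_1)\dots))$. These elements generate the $c$-th term $F_c$ of the lower central series. Thus $F_1=F$, and $F_c/F_{c+1}$ is central in $F/F_{c+1}$.

\begin{Lemma}\label{lem_sym}
For all $q,c\in\N$, there is a nonempty word $W$ in $q$ variables, without inverses and with all variables occurring equally often, such that for all $g_1,\dots,g_q\in F$, the class of $W(g_1,\dots,g_q)$ modulo $F_c$ does not depend on the order of the arguments.
\end{Lemma}

\begin{proof}
For $c=1$, take the product of the variables. If $W$ works for $c$, then the $q!$ elements $W(g_{\pi(1)},\dots,g_{\pi(q)})$ are congruent modulo $F_c$, and hence commute modulo $F_{c+1}$. Their product, taken in a fixed order of the permutations $\pi$, works for $c+1$, since reordering the arguments only reorders the factors.
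\end{proof}

\subsection{Substitutions and corrections}

For $g\in F$, let $|g|$ be the infimum of $\sum_t|x_t-y_t|^p$ over all representations of $g$ as a product of conjugates of elements $[x_t][y_t]^{-1}$. This quantity is finite, and
\[
|gh|\le|g|+|h|,\qquad |g^{-1}|=|hgh^{-1}|=|g|.
\]
By changing one letter at a time, we see the following.
\begin{itemize}
\item[$(*)$] If $h=g_0[x_1]g_1\cdots[x_q]g_q$ and $h'=g_0[y_1]g_1\cdots[y_q]g_q$, then $h(h')^{-1}$ is a product of conjugates of the elements $[x_t][y_t]^{-1}$, one for each $t$.
\end{itemize}

A \emph{substitution of length} $L\ge1$ is an endomorphism $\theta$ of $F$ such that
\[
\theta[x]=g_0[\pm x+c_1]g_1\cdots[\pm x+c_L]g_L\quad\text{for all } x\in\R,
\]
where the signs, $c_t$, and $g_t$ do not depend on $x$. Compositions of substitutions are substitutions, and their lengths multiply. Applying $\theta$ to each factor of an expression $U$ gives an expression $\theta U$ with values $\theta U_i$. In its matrix, each column $\z$ of $U$ is replaced by $L$ columns $\pm\z+c_t\one$. So $\theta$ multiplies the weight of a copy by exactly $L$. In contrast, $|g|$ may grow much more slowly.

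\begin{Lemma}\label{lem_subst}
For every finite $G\subset F$ and $\eta>0$, there is a substitution $\theta$ of some length $L$ such that $|\theta g|<\eta L$ for all $g\in G$.
\end{Lemma}

For $p>1$ the identity works. Indeed, cutting the segment from $0$ to $x$ into $n$ equal parts gives $|[x]|\le n^{1-p}|x|^p\to0$, as with the spread vectors of Matou\v{s}ek and R\"odl~\cite{MR}. The general proof uses an ascending run followed by a descending one, in the spirit of the palindromic patterns of~\cite{ILW}.

\begin{proof}
By subadditivity and symmetry, we may assume that $G$ consists of generators. By $(*)$, any substitution $\theta'$ of length $L'$ satisfies $|\theta'g|\le L'|g|$. Hence the required inequality for a given generator persists when $\theta$ is replaced by $\theta'\theta$, and we may treat the generators one at a time, starting from the identity.

Let $\theta$ be the current substitution, $L$ its length, and $[y]$ the next generator. For an integer $R\ge2$, put
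\[
f(x)=[x+y][x+2y]\cdots[x+Ry]\cdot[Ry-x]\cdots[2y-x][y-x].
\]
Then $\theta_R[x]=f(x)f(0)^{-1}$ defines a substitution of length $2R$. With $g=[x+2y]\cdots[x+Ry]$ and $h=[(R-1)y-x]\cdots[y-x]$, we have
\[
f(x)=[x+y]\,g\,[Ry-x]\,h\,[0],\qquad f(x+y)=[0]\,g\,[x+(R+1)y]\,h\,[-x].
\]
So $(*)$ gives a bound independent of $R$:
\[
\big|\theta_R([x+y][x]^{-1})\big|=|f(x+y)f(x)^{-1}|\le|x+y|^p+|2x+y|^p+|x|^p.
\]
Again by $(*)$, the element $\theta[y]=\theta[y](\theta[0])^{-1}$ is a fixed product of conjugates of elements of the form $([x+y][x]^{-1})^{\pm1}$. Thus $|\theta_R\theta[y]|$ stays bounded as $R\to\infty$, while the length $2RL$ of $\theta_R\theta$ tends to infinity.
\end{proof}

The \emph{cost} of an expression with standard columns is the total cost of these columns.

\begin{Lemma}\label{lem_corr}
There is $C=C(\M,p)>0$ with the following property. Let $i\le s$, and let $g$ be an $s$-fold commutator with entries $g_1,\dots,g_s$ such that all $|g_j|<b$. Then there are expressions $V,V'$ of cost at most $Cb$, with the same standard columns up to order, such that $V_i=gV'_i$ and $V_j=V'_j$ for all $j\ne i$.
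\end{Lemma}

\begin{proof}
Assume that $i=1$. Implied constants depend only on $\M$ and $p$. We need two observations. First, by $(*)$, an expression $V$ of cost $O(b)$ satisfies $|V_1V_j^{-1}|=O(b)$ for all $j$.

Second, if $j\ne1$ and $|h(h')^{-1}|=O(b)$, then some expression $H$ of cost $O(b)$ has $H_1=h$ and $H_j=h'$. To see this, write $h(h')^{-1}=\prod_tu_t[x_t][y_t]^{-1}u_t^{-1}$ with $\sum_t|x_t-y_t|^p=O(b)$. Choose $l$ with $a^1_l\ne a^j_l$, and let $\z^t$ be the standard column of type $l$ with $z^t_1=x_t$ and $z^t_j=y_t$. Its cost is $|x_t-y_t|^p/|a^1_l-a^j_l|^p$, so we can take $H=\big(\prod_tu_t[\z^t][y_t]^{-1}u_t^{-1}\big)h'$.

Put $f_1=g_1$ and $f_j=(g_j,f_{j-1})$, so that $f_s=g$. By induction on $j$, we construct $V,V'$ of cost $O(b)$ such that $V_1=f_jV'_1$ and $V_t=V'_t$ for $2\le t\le j$. For $j=1$, take $V'=1$, and use the second observation to get $V$ with $V_1=g_1$ and $V_2=1$.

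Suppose that $V,V'$ work for $j-1$. Since
\[
|(V'_1)^{-1}g_jV'_j|\le|g_j|+|V'_j(V'_1)^{-1}|=O(b),
\]
there is $H$ of cost $O(b)$ with $H_1=(V'_1)^{-1}g_j$ and $H_j=(V'_j)^{-1}$. We claim that the pair $V'HV$, $VHV'$ works for $j$. Their $t$-th values agree for $2\le t<j$, and both $j$-th values equal $V_j$. Their first values are $g_jf_{j-1}V'_1$ and $f_{j-1}g_jV'_1$, and the former is $f_j$ times the latter. Finally, these two expressions have the same columns up to order, and at least one such step is made because $s\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{th_main}}\label{sec_main}

Theorem~\ref{th_main} is immediate from Lemma~\ref{lem_twins} and the following statement.

\begin{Proposition}\label{prop_main}
Suppose that for every $\varepsilon>0$ there are twin copies of weights $w$ and $w'<\varepsilon w$. Then for each $r$ there is $n$ such that every $r$-coloring of $\R^n$ contains a monochromatic copy of weight one. If the twins can be chosen standard, then so can this copy.
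\end{Proposition}

The proof has two steps. In both of them, all copies are standard whenever the initial twins are.

\vspace{3mm}
{\noindent\bf Step 1:} {\it given twin copies of weights $w,w'$ and any $\eta>0$, there are two expressions with the same values whose matrices are copies of weights $K(w+\eta)$ and $K(w'+\eta)$ for some $K>0$.}
\vspace{3mm}

Let $\z^1,\dots,\z^q$ and $\y^1,\dots,\y^q$ be the columns of the twins. Take $W$ from Lemma~\ref{lem_sym} with $c=s$, and let each variable occur in it $D$ times. The matrices of
\[
U=W([\z^1],\dots,[\z^q])\quad\text{and}\quad U'=W([\y^1],\dots,[\y^q])
\]
are copies of weights $Dw$ and $Dw'$. Call $U_i^{-1}U'_i$ the \emph{$i$-th discrepancy} of this pair. Since the $i$-th rows of the twins are rearrangements of each other, it lies in $F_s$. Write each discrepancy as a product of $s$-fold commutators and their inverses. Let $B$ be the total number of factors and $G$ the finite set of their entries.

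By Lemma~\ref{lem_subst}, there is a substitution $\theta$ of length $L$ such that
\[
|\theta g|<b:=\frac{\eta L}{C(B+1)}\quad\text{for all } g\in G.
\]
Replace $U,U'$ by $\theta U,\theta U'$. The weights become $DLw$ and $DLw'$. As $\theta$ is a homomorphism, the discrepancies are still products of $B$ commutators and inverse commutators in total, and now every entry $g$ satisfies $|g|<b$.

We remove these factors one by one. Suppose that $U_i^{-1}U'_i=hgg'h^{-1}$, where $g$ is the first remaining factor and $g'$ is the product of the others. Take $V,V'$ from Lemma~\ref{lem_corr}, swapping them if $g$ is an inverse commutator, so that $V_i=gV'_i$. Pass to the pair $UhV$, $U'hV'$. Its $i$-th discrepancy is
\[
V_i^{-1}gg'V'_i=(V'_i)^{-1}g'V'_i,
\]
and each of the other discrepancies is replaced by a conjugate. After $B$ such moves, all discrepancies are trivial.

We have appended the same standard columns to both matrices, up to order, of total cost at most $BCb\le\eta DL$. Append to both expressions one more column of each type, so that the appended columns of each type have total cost exactly $\eta DL$. The values still agree, and the appended columns form a standard copy of weight $\eta DL$. This completes Step~1 with $K=DL$.

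\vspace{3mm}
{\noindent\bf Step 2:} {\it for each $r$ there is $w_0>0$ such that every $r$-coloring of $\bigsqcup_n\R^n$ contains a monochromatic copy of weight $w_0$.}
\vspace{3mm}

By the Hales--Jewett theorem~\cite{HJ}, there is $d\ge2$ such that every $r$-coloring of $\{1,\dots,s\}^d$ contains a monochromatic line. Here a line consists of the $s$ words obtained by writing the same letter $i\le s$ in a nonempty set of \emph{active} positions, with all other letters fixed.

Choose twins with $w>dw'$, and put $\eta=(w-dw')/(d-1)$, so that $w+\eta=d(w'+\eta)$. Step~1 gives expressions $U,U'$ with common values $g_1,\dots,g_s$ whose matrices are copies of weights $dw_1$ and $w_1$ for some $w_1>0$. Put $w_0=d(d-1)w_1$.

Given an $r$-coloring of $\bigsqcup_n\R^n$, color $F$ as in Lemma~\ref{lem_ultra}. Then give a word $(i_1,\dots,i_d)$ the color of $g_{i_1}^{d-1}\cdots g_{i_d}^{d-1}$. Take a monochromatic line, and let $t$ be the number of its active positions. In the product corresponding to its $i$-th word, these positions contribute $t(d-1)$ factors $g_i$. Replace $d-t$ of these factors by $U$ and the rest by $U'$, which is possible since $0\le d-t\le t(d-1)$. The values of the resulting expression are the $s$ products along the line, so they have the same color. Its matrix is a copy of weight
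\[
t(d-1)w_1+(d-t)(d-1)w_1=w_0,
\]
whatever $t$ is. Constant columns do not affect the weight, so Lemma~\ref{lem_ultra} completes Step~2.

\vspace{3mm}

If Proposition~\ref{prop_main} failed for some $r$, then after rescaling each $\R^n$ would have an $r$-coloring with no monochromatic (standard) copy of weight $w_0$. The union of these colorings contradicts Step~2. This proves Proposition~\ref{prop_main} and Theorem~\ref{th_main}.

\section{Colorings}\label{sec_col}

\subsection{Proof of Theorem~\ref{th_class}}

The implication (a)$\Rightarrow$(b) is the contrapositive of Proposition~\ref{prop_main}.

For (c)$\Rightarrow$(a), we use a coloring of the kind introduced in~\cite{EGMRSS}. Split $\R/2\Z$ into finitely many arcs shorter than $\varepsilon/s$, and color $\x$ by the list of arcs containing $P_1(\x),\dots,P_s(\x)$. The number of colors does not depend on the dimension. For a monochromatic copy, the sum $\sum_iP_i(\x^i)=\sum_i\big(P_i(\x^i)-P_i(\x^1)\big)$ would be at distance less than $\varepsilon$ from $2\Z$, and so could not lie in $[\varepsilon,1]$.

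It remains to prove (b)$\Rightarrow$(c). By (b) and scaling, there is $\varepsilon>0$ such that $w(X)\ge\varepsilon w(Y)$ for all twin copies $X,Y$.

\vspace{2mm}
{\noindent\it Separation.} Let $\Q[\R]$ be the group algebra of the additive group $\R$. For a column $\z$, put $\langle\z\rangle=(\delta_{z_1},\dots,\delta_{z_s})\in\Q[\R]^s$. For a matrix $X$, let $\langle X\rangle$ be the sum of these vectors over its columns. Thus $X$ and $Y$ are twins exactly when $\langle X\rangle=\langle Y\rangle$.

The vectors $v=(\langle X\rangle-\langle Y\rangle)/n$, where $X,Y$ are copies, possibly empty, and $n\in\N$, form a subspace. Let $\rho(v)$ be the infimum of $(w(X)-\varepsilon w(Y))/n$ over all such representations of $v$. Representations can be added by concatenation, which adds these quantities, and the quantity is nonnegative for each representation of $0$. Hence $\rho$ is finite, subadditive, and positively homogeneous over $\Q$. The Hahn--Banach theorem, whose proof applies verbatim over $\Q$, gives a real-valued $\Q$-linear functional $f\le\rho$ on our subspace. Extend it linearly to $\Q[\R]^s$. Applying $f\le\rho$ to $\pm\langle X\rangle$, we get $\varepsilon w(X)\le f\langle X\rangle\le w(X)$ for every copy $X$.

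\vspace{2mm}
{\noindent\it Averaging.} Let $Z$ be the set of all columns of all copies. It is closed under the maps $\z\mapsto\mu\z+c\one$. Shifting a single column of a copy by $c\one$ preserves the weight, so for each $\z\in Z$ the function $c\mapsto f\langle\z+c\one\rangle$ is bounded. Fix a translation-invariant mean on the bounded functions on $\R$, which exists since abelian groups are amenable. Let $g(\z)$ be the mean of this function. Then $g(\z+c\one)=g(\z)$, and
\begin{equation}\label{eq_g}
\varepsilon w(X)\le\sum_{\z\text{ a column of }X}g(\z)\le w(X)\quad\text{for every copy } X.
\end{equation}
A linear relation between vectors $\langle\z\rangle$ persists when all its columns are shifted by the same $c\one$. Therefore $\langle\z\rangle\mapsto g(\z)$ extends to a $\Q$-linear functional on the span of these vectors.

\vspace{2mm}
{\noindent\it Polynomiality.} Let $\Lambda\cong\Z^d$ be a finitely generated subgroup of $\R$. The ring $A=\Q[\Lambda]$ is Noetherian. Let $I$ be its ideal generated by all $\delta_c-\delta_0$. The rational span $D$ of $\{\langle\z\rangle:\z\in Z\cap\Lambda^s\}$ is an $A$-submodule of $A^s$, and our functional vanishes on $ID$ by translation invariance. By the Artin--Rees lemma~\cite[Corollary~10.10]{AM}, we have $D\cap I^KA^s\subseteq ID$ for some $K$. So the functional extends from $D$ to a $\Q$-linear functional on $A^s$ that vanishes on $I^KA^s$. In other words,
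\begin{equation}\label{eq_poly}
g(\z)=Q_1(z_1)+\dots+Q_s(z_s)\quad\text{for all } \z\in Z\cap\Lambda^s,
\end{equation}
where all $K$-fold differences of the functions $Q_i:\Lambda\to\R$ vanish. Such functions are polynomials on $\Z^d$.

In particular, for each $\z\in Z$, the function $n\mapsto g(n\z)$ is a polynomial on $\Z$. If $X$ has weight one, then by~\eqref{eq_g} the sum of these polynomials over its columns lies between $\varepsilon|n|^p$ and $|n|^p$ for all $n\in\Z$. This forces $p$ to be an even integer. Let $g^*(\z)$ be the coefficient of $n^p$ in $g(n\z)$. Then the sum of $g^*$ over the columns of any copy of weight one lies in $[\varepsilon,1]$. Also, $g^*$ vanishes on constant columns, as these are copies of weight zero.

The $\Q$-forms of degree $p$ are exactly the $\Q$-linear functions of $x^{\otimes p}$, where the tensor power is taken over $\Q$. By~\eqref{eq_poly}, on $Z\cap\Lambda^s$ the function $g^*$ is the sum of the degree $p$ homogeneous parts of the $Q_i$, and these parts extend to $\Q$-forms on $\R$. Any finitely many columns lie in a common $\Lambda^s$. So each rational linear relation between the vectors $(z_1^{\otimes p},\dots,z_s^{\otimes p})$, $\z\in Z$, also holds between the numbers $g^*(\z)$. Hence a single linear functional sends these vectors to these numbers. Its components are $\Q$-forms $P_i$ of degree $p$ with $g^*(\z)=\sum_iP_i(z_i)$ on all of $Z$. They satisfy~(c) by the previous paragraph.

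\subsection{Proof of Theorem~\ref{th_norm}}

As in~\cite{KirSag}, we color alternately a family of layers that are too thick to jump over. Our layers come from a lacunary sum of sawtooth functions, as in the classical constructions of nowhere differentiable functions.

By Auerbach's lemma, $\R^n_N$ has a basis of unit vectors whose coordinate functionals $\phi_1,\dots,\phi_n$ have norm one. In particular, $\|\x\|_N\le\sum_i|\phi_i(\x)|$. Put $L_i=(45n)^i$ and
\[
f(\x)=\sum_{i=1}^n(9n)^{-i}\operatorname{dist}\big(\phi_i(\x),2L_i\Z\big).
\]
The $i$-th term is $(9n)^{-i}$-Lipschitz and takes values in $[0,5^i]$. So $f$ is $1$-Lipschitz. Color $\x$ by the parity of $\lfloor f(\x)\rfloor$.

Suppose that $\x^0,\dots,\x^k$ is a monochromatic copy of a baton with gaps at most $1$ and diameter $\lambda\ge4nL_n$. The values of $\lfloor f\rfloor$ at consecutive points differ by at most one, so they all coincide. Each point of the polygonal path $\x^0\cdots\x^k$ is within $1/2$ of a vertex. Hence $f$ varies by at most $2$ along this path.

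The path has length $\lambda$, and $|\phi_i(\x^k-\x^0)|\ge\lambda/n$ for some $i$. So along the path, $\phi_i$ crosses at least $\lambda/(nL_i)-2\ge\lambda/(2nL_i)$ intervals between consecutive multiples of $L_i$. These crossings can be taken on non-overlapping subpaths, one of which has length at most $2nL_i$. Compare the values of $f$ at its endpoints. The $i$-th term changes by exactly $5^i$. The earlier terms change by less than $5^i/4$ in total, and the later ones by at most
\[
2nL_i\sum_{j>i}(9n)^{-j}\le\frac{2n\cdot5^i}{9n-1}\le\frac{5^i}{4}.
\]
Thus $f$ changes by more than $5^i/2>2$, a contradiction.

\section{Corollaries}\label{sec_cor}

\subsection{Proof of Corollary~\ref{cor1}}

By Theorem~\ref{th_main}, a baton with $k+1$ points is $\ell_p$-Ramsey if $p$ is not an even integer or if $k<p$. In the former case, for each $k$ we have $\chi(\R^n_p,\B_k)>2$ for all large $n$, so $k(\R^n_p)\to\infty$.

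Now let $p$ be even. By strict convexity, each isometric copy of a finite set $T\subset\R$ has the form $\{\x+t\bv:t\in T\}$ with $\|\bv\|_p=1$. The function $t\mapsto\|\x+t\bv\|_p^p$ is then a monic polynomial of degree $p$. For $T=\{t_0,\dots,t_p\}$, put $c_i=\prod_{j\ne i}(t_i-t_j)^{-1}$. Lagrange interpolation gives $\sum_ic_i=0$ and $\sum_ic_i\|\x+t_i\bv\|_p^p=1$. So the forms $P_i(x)=c_ix^p$ satisfy condition~(c) of Theorem~\ref{th_class}, and no baton with at least $p+1$ points is $\ell_p$-Ramsey.

Finally, color $\x$ red if the fractional part of $\sqrt2\,\|\x\|_p^p$ is less than $1/2$, and blue otherwise. By Weyl's inequality, for each integer $h\ne0$ we have $\sum_{t=0}^ke^{2\pi ihQ(t)}=o(k)$, uniformly over all real polynomials $Q$ of degree $p$ with leading coefficient $\sqrt2$. By the Erd\H{o}s--Tur\'an inequality, the discrepancy of $Q(0),\dots,Q(k)$ modulo one then tends to zero uniformly as well (see~\cite[Chapters~1 and~3]{Mont} for both inequalities). So for some $k$ depending only on $p$, every copy of $\B_k$ in every dimension receives both colors.

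\subsection{Proof of Corollary~\ref{cor2}}

Take $n$ from Theorem~\ref{th_main} with $p=1$. By compactness, there is a finite family of tuples $(\x,\bv^1,\dots,\bv^m)$ as in that theorem such that every $r$-coloring of $\R^n$ makes one of the corresponding sets~\eqref{eq_std} monochromatic. Let $Y$ be the finite set of all coordinates of all these vectors.

Choose a basis of the rational span of $Y\cup\{1\}$ that contains $1$, and send the other basis elements to sufficiently close rationals. This extends to a $\Q$-linear map $\psi:\R\to\Q$ that fixes $1$ and preserves the sign of each element of $Y$. Apply $\psi$ coordinatewise. It preserves the support of each $\bv^l$, and $\|\psi(\bv^l)\|_1=\psi(\|\bv^l\|_1)=1$. Let $d$ be a common denominator of $\psi(Y)$.

Given an $r$-coloring of $\Z^n$, give $\y\in\R^n$ the color of $d\psi(\y)$ if this point lies in $\Z^n$, and any of the $r$ colors otherwise. One of our sets is monochromatic. Since $\M\subset\Z^m$, its image under $d\psi$ has the required form.

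\section{Concluding remarks}\label{sec_concl}

Our proof of Theorem~\ref{th_main} gives no explicit bound on the dimension. For the maximum norm, $\chi(\R^n_\infty,\M)$ grows exponentially for every finite $\M$~\cite{KupSag}. Is the same true whenever $p$ is not an even integer? We do not know the answer even for $\M=\B_2$.

For even $p\ge4$, condition~(c) of Theorem~\ref{th_class} involves all isometric copies of $\M$, and is therefore less explicit than the Euclidean criterion of~\cite{OAI}. It would be interesting to replace it by a finite system of conditions on the distances in $\M$.

Finally, Corollary~\ref{cor1} shows that $p\le\sup_nk(\R^n_p)<\infty$ for even $p$. Does this supremum grow linearly in $p$?

\end{document}
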